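# A short proof of the Turán bound for bipartite graphs with feedback vertex number one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Yang proved that $\mathrm{ex}(n,H)=O(n^{1+1/k})$ whenever $H$ is a connected bipartite graph of girth $2k$ that becomes a forest when one vertex is deleted. We give a short, self-contained proof. The key observation is that, after a small fraction of the short paths in an $H$-free graph is discarded, the remaining paths of a given length between any two vertices can be hit by fewer than $|V(H)|$ interior vertices. The proof also gives an explicit constant.

## 1. Introduction

The Turán number $\mathrm{ex}(n,H)$ is the largest number of edges in an $n$-vertex graph with no copy of $H$. Bondy and Simonovits [1] proved that $\mathrm{ex}(n,C_{2k})=O(n^{1+1/k})$. Faudree and Simonovits [4] extended this to the theta graph $\theta_{k,t}$, which consists of $t$ internally disjoint paths of length $k$ with the same ends. Bukh and Tait [2] obtained $\mathrm{ex}(n,\theta_{k,t})=O_k(t^{1-1/k}n^{1+1/k})$. Frederickson and Yepremyan [5] recently gave another approach to even cycles and theta graphs.

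Liu and Yang first treated theta graphs with unequal path lengths [7], and then proved the following common generalization.

**Theorem (Liu and Yang [8, Theorem 1.1]).** *Let $H$ be a connected bipartite graph of girth $2k$ such that $H-u$ is a forest for some vertex $u$. Then $\mathrm{ex}(n,H)=O(n^{1+1/k})$.*

Theirs is the only proof of the full statement that I know. We give a much shorter proof of the following explicit form.

**Theorem 1.** *Let $k\ge2$, and let $H$ be a bipartite graph on $h$ vertices with no cycle of length less than $2k$. Suppose that $H-u$ is a forest for some vertex $u$. Then, for every $n$,*
$$\mathrm{ex}(n,H)\le (kh)^{1-1/k}\,n^{1+1/k}+k^3hn .$$

The proof consists of a greedy embedding (Lemma 2), a deletion argument (Lemma 3), and a count of paths. It uses no outside results.

The new step is Lemma 3. It assumes nothing about the number of paths between pairs of vertices, so it can be applied separately to every starting vertex and every length. This removes the bad-vertex estimates, the residual path families and the layer-by-layer exploration of [8]. The almost-regular subgraph lemma is not needed either. Section 5 gives a detailed comparison and credits the ideas we retain.

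**Conventions.** Fix $H,u,h,k$ as in Theorem 1. We may assume that $H$ is connected, since adding an edge between two components creates no cycle. A *$j$-path* is a sequence $v_0v_1\dots v_j$ of distinct vertices in which consecutive vertices are adjacent. Its *interior* vertices are $v_1,\dots,v_{j-1}$.

## 2. A greedy embedding

**Lemma 2.** *Let $2\le j\le k$, and let $\mathcal F$ be a nonempty family of $j$-paths in a graph $G$, all starting at a vertex $x$. Put $L_i=\{v_i: v_0\dots v_j\in\mathcal F\}$. Suppose that:*

*(a) for $0\le i<j$, every vertex of $L_i$ has at least $h$ neighbours in $L_{i+1}$;*

*(b) for every $y\in L_j$ and every set $S$ of fewer than $h$ vertices, some path of $\mathcal F$ ends at $y$ and has no interior vertex in $S$.*

*Then $G$ contains $H$.*

The sets $L_i$ are allowed to overlap.

*Proof.* Let $B$ be the subgraph of $H$ induced by the vertices at distance less than $j$ from $u$. Since $H$ is bipartite and has no cycle shorter than $2j$, the graph $B$ is a tree. We root it at $u$.

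The *level* of a vertex of $B$ is its distance from $u$. The level of a vertex outside $B$ is $j-1$ or $j$, whichever has the same parity as its distance from $u$.

Call the components of $B-u$ *branches*. A *piece* is either a branch or a single vertex outside $B$. The pieces partition the vertices of the forest $H-u$ into subtrees, so contracting them gives a forest. Each component of $H-u$ contains a neighbour of $u$, and hence a branch. Order the pieces by searching each component of the contracted forest outwards from a branch. Then each piece is joined to the earlier pieces by at most one edge, and by exactly one edge if it is not a branch.

Map $u$ to $x$. We embed the pieces in order, sending each vertex of level $i$ to an unused vertex of $L_i$. Until we finish, the set $S$ of used vertices has size less than $h$.

*The piece is a vertex $w$ outside $B$.* It is not adjacent to $u$, so it has exactly one embedded neighbour $w'$. The levels of $w$ and $w'$ are $j-1$ and $j$ in some order. If $w'$ has level $j-1$, then (a) supplies an image for $w$. If $w'$ has level $j$, apply (b) to the image of $w'$, and map $w$ to the penultimate vertex of the resulting path.

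*The piece is a branch $T$.* Suppose first that an edge $ww'$ joins $w\in T$ to an earlier piece. Then $w'\notin B$, so $w$ and $w'$ are at distances $j-1$ and $j$ from $u$. The path in $B$ from $u$ to $w$, followed by $w'$, is a $j$-path with its interior in $T$. By (b), we can map it onto a path of $\mathcal F$ that ends at the image of $w'$ and has unused interior.

Whether or not such an edge exists, embed the remaining vertices of $T$ in order of distance from $u$. When a vertex is reached, its only embedded neighbour is its parent in $B$, so (a) supplies an image. ∎

## 3. Small sets hit almost all paths

Let $G$ be an $H$-free graph of minimum degree $d\ge 1$. Let each vertex choose exactly $d$ of its neighbours, arbitrarily. Call a path $v_0\dots v_j$ *directed* if $v_{i+1}$ was chosen by $v_i$ for every $i<j$. At most $d^j$ directed $j$-paths start at any vertex.

**Lemma 3.** *Let $x\in V(G)$ and $2\le j\le k$. We can label at most $khd^{j-1}$ of the directed $j$-paths starting at $x$ as* bad, *and choose for each vertex $y$ a set $S_j(x,y)$ of fewer than $h$ vertices, so that every directed $j$-path from $x$ to $y$ is bad or has an interior vertex in $S_j(x,y)$.*

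*Proof.* Start with the family $\mathcal F$ of all directed $j$-paths from $x$. We delete paths until none remain. The sets $L_i$ always refer to the current family. Since $G$ is $H$-free, Lemma 2 shows that one of the following steps is available whenever $\mathcal F$ is nonempty.

1. If (a) fails, take $i<j$ and a vertex $v\in L_i$ with fewer than $h$ neighbours in $L_{i+1}$. Delete all paths of $\mathcal F$ with $v_i=v$, and label them bad.
2. If (b) fails, take $y\in L_j$ and a set $S$ of fewer than $h$ vertices that meets the interior of every path of $\mathcal F$ ending at $y$. Delete all these paths, and put $S_j(x,y)=S$.

Each pair $(i,v)$ is treated in step 1 at most once, because afterwards $v\notin L_i$. Likewise, each $y$ is treated in step 2 at most once. Put $S_j(x,y)=\varnothing$ if $y$ is never treated. A path that is not bad was deleted in step 2, so it has the required interior vertex.

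Now fix $i$ and count the paths deleted in step 1 with this index. There are at most $d^i$ choices for $v_0\dots v_i$. There are then fewer than $h$ choices for $v_{i+1}$, because $(i,v_i)$ is treated at most once. There are at most $d^{j-i-1}$ choices for the rest. Summing over the $j$ values of $i$ gives at most $jhd^{j-1}\le khd^{j-1}$ bad paths. ∎

## 4. Proof of Theorem 1

Take an $H$-free graph with $n$ vertices and $m\ge1$ edges. Repeatedly deleting a vertex of degree less than $m/n$ cannot remove all the edges. It therefore leaves a nonempty subgraph $G$ of minimum degree $d\ge m/n$. It suffices to prove that
$$d\le (kh)^{1-1/k}n^{1/k}+k^3h, \tag{1}$$
so we may assume that $d>k^3h$.

Define directed paths in $G$ as in Section 3, and apply Lemma 3 for every $x$ and every $2\le j\le k$. Call a directed path *good* if none of its subpaths $v_a\dots v_b$, including the whole path, is bad. Subpaths of good paths are good.

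**Few good paths join any two vertices.** Let $g_j$ be the maximum, over all $x$ and $y$, of the number of good $j$-paths from $x$ to $y$. Clearly $g_1\le1$. For $2\le j\le k$, each good $j$-path from $x$ to $y$ splits at a vertex of $S_j(x,y)$ into two shorter good paths. Choosing this vertex and its position gives
$$g_j\le h\sum_{i=1}^{j-1}g_i\,g_{j-i}. \tag{2}$$
By induction, $g_j\le h(j-1)(kh)^{j-2}\le(kh)^{j-1}$.

**Many good paths start at any vertex.** Fix a vertex $r$. The number of directed $k$-paths starting at $r$ is at least
$$(d-k)^k\ge d^k-k^2d^{k-1}.$$
For given $a$ and $j$, Lemma 3 shows that the number of these paths in which $v_a\dots v_{a+j}$ is bad is at most
$$d^a\cdot khd^{j-1}\cdot d^{k-a-j}=khd^{k-1}.$$
There are $\binom k2$ pairs $(a,j)$ with $a\ge0$, $j\ge2$ and $a+j\le k$. Hence the number of good $k$-paths starting at $r$ is at least
$$d^k-\Big(k^2+\tbinom k2kh\Big)d^{k-1}\ \ge\ d^{k-1}(d-k^3h)\ \ge\ (d-k^3h)^k .$$

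These paths have at most $n$ possible last vertices. Therefore
$$(d-k^3h)^k\le n\,g_k\le n(kh)^{k-1},$$
which gives (1). ∎

## 5. Remarks

**Ideas retained from earlier work.** Lemma 2 is a condensed form of the embedding in [8, Propositions 2.4 and 2.5], with a contraction in place of the iterative decomposition of $H$ into trees. Cleaning a family of paths by two deletion rules comes from Bukh and Tait [2], as does the convolution in (2). Domingues, Nguyen and Solomon [3] use small separators to bound the number of paths between two vertices of a $K_{2,t}$-minor-free graph, a setting in which no paths need to be discarded.

**Why the proof is simpler.** In [2] and [8], an endpoint is deleted when *few paths* reach it. To turn many paths into many disjoint paths, those arguments must already control the numbers of shorter paths between pairs of vertices. In [8], establishing and maintaining this control takes:

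- a counting corollary for path families (Corollary 2.6);
- a classification of bad vertices by their witnesses, followed by a descending decomposition into residual families (Lemma 2.7);
- an exploration process with three inductive invariants (Section 2.5).

We instead delete an endpoint when *few vertices hit the paths* that reach it. This is exactly the failure of hypothesis (b), so no prior control of shorter paths is needed. The different lengths are combined only at the end, by (2) and a union bound.

In addition, both earlier proofs pass to an almost-regular subgraph in order to bound the maximum degree. Our counts use degrees only when extending a path forwards, so it is enough to let each vertex choose $d$ neighbours.

**The constant.** The Catalan numbers $c_i$ satisfy $c_0=1$, $c_{j-1}=\sum_{i=1}^{j-1}c_{i-1}c_{j-i-1}$ for $j\ge2$, and $c_i\le4^i$. Induction in (2) therefore also gives
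$$g_k\le c_{k-1}h^{k-1}\le(4h)^{k-1}.$$
Using this in the last line of Section 4 yields
$$\mathrm{ex}(n,H)\le(4h)^{1-1/k}n^{1+1/k}+k^3hn .$$
For $t\ge2$, the graph $\theta_{k,t}$ has at most $kt$ vertices, so
$$\mathrm{ex}(n,\theta_{k,t})\le(4kt)^{1-1/k}n^{1+1/k}+k^4tn .$$
This recovers the upper bound of Bukh and Tait without the bad-set estimate in whose proof Liu and Yang report a gap [8, Section 2.4].

The lower bound $\mathrm{ex}(n,\theta_{k,t})=\Omega_k(t^{1-1/k}n^{1+1/k})$, for $t$ large and $n$ large in terms of $t$, is known for $k=2$ [6] and for all odd $k\ge3$ [2, Theorem 2]. For these $k$, the exponent of $h$ in the leading term of Theorem 1 is therefore best possible.

## References

[1] J. A. Bondy and M. Simonovits, Cycles of even length in graphs, *J. Combin. Theory Ser. B* 16 (1974), 97–105.

[2] B. Bukh and M. Tait, Turán numbers of theta graphs, *Combin. Probab. Comput.* 29 (2020), 495–507; arXiv:1804.10014.

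[3] G. M. Domingues, M. H. Nguyen and S. Solomon, Dynamic edge orientation via random walks: from trees to outerplanar graphs and beyond, arXiv:2608.24776 (2026).

[4] R. J. Faudree and M. Simonovits, On a class of degenerate extremal graph problems, *Combinatorica* 3 (1983), 83–93.

[5] B. Frederickson and L. Yepremyan, Generic solutions to symmetric linear equations, arXiv:2610.02177 (2026).

[6] Z. Füredi, New asymptotics for bipartite Turán numbers, *J. Combin. Theory Ser. A* 75 (1996), 141–144.

[7] X.-C. Liu and X. Yang, On the Turán number of generalized theta graphs, *SIAM J. Discrete Math.* 37 (2023); arXiv:2103.10200.

[8] X.-C. Liu and X. Yang, On Turán number of graphs with small minimum feedback vertex numbers, arXiv:2607.07157 (July 2026). All comparisons and statement numbers refer to the text with this title. The same identifier is also listed as *Rainbow Turán numbers of graphs with feedback vertex number one*. I have not seen that version, and make no claim about rainbow Turán numbers.
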